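# A short proof of the $O(\log n/(\log\log n)^2)$ bound for distributed matching and vertex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies-Peck (2026) gave randomized LOCAL algorithms that compute a $(2+\varepsilon)$-approximate maximum matching and a $(2+\varepsilon)$-approximate minimum weight vertex cover in $O(\log n/(\log\log n)^2)$ rounds. We derive both results, at full strength, from one multiplicative-weights rule and one potential argument. No graph decomposition is needed. The resulting vertex cover algorithm is deterministic and has a better dependence on $\varepsilon$.

## 1. Introduction

In the LOCAL model, the vertices of a graph $G=(V,E)$ have unique identifiers and exchange messages of unbounded size with their neighbours in synchronous rounds. They know $n$, which is $|V|$ or a polynomial upper bound on it. Logarithms are natural, and we assume $n\ge16$.

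### Previous results

Let $\Delta$ be the maximum degree. For constant $\varepsilon$, a $(2+\varepsilon)$-approximation can be found in $O(\log\Delta/\log\log\Delta)$ rounds, deterministically for weighted vertex cover [4, 6] and with randomization for matching [3]. Kuhn, Moscibroda and Wattenhofer [12] showed that a constant approximation to either problem needs $\Omega(\min\{\log\Delta/\log\log\Delta,\sqrt{\log n/\log\log n}\})$ rounds.

The best known upper bounds in terms of $n$ are due to Davies-Peck [7, Theorems 1 and 2]. For every $\varepsilon\in(0,1)$, he computes:

- a $(2+\varepsilon)$-approximate maximum matching in $O\big(\frac{\log n}{(\log\log n)^2}\big)$ rounds, with probability at least $1-\frac1\varepsilon e^{-\Omega(\log^{1-\delta}n)}$ for any constant $\delta>0$;
- a $(2+\varepsilon)$-approximate minimum weight vertex cover in $O\big(\frac{\log n}{(\log\log n)^2}+\frac{\log n\,\log(1/\varepsilon)}{(\log\log n)^3}\big)$ rounds, with high probability.

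I know of no other proof of these bounds. Khoury and Schild [10] recently listed the remaining gap for vertex cover as open.

### What is new

**Theorem.** Fix a constant $\delta\in(0,1)$. Let $\varepsilon\in(0,1)$, possibly depending on $n$.

**(a)** For any nonnegative vertex weights, a deterministic LOCAL algorithm computes a $(2+\varepsilon)$-approximate minimum weight vertex cover in
$$O\!\left(\frac{\log n}{(\log\log n)^2}+\log^{\delta}n\cdot\log\frac1\varepsilon\right)\text{ rounds.}$$

**(b)** A randomized LOCAL algorithm computes a matching in $O(\log n/(\log\log n)^2)$ rounds. With probability at least $1-\frac1\varepsilon e^{-\log^{1-\delta}n}$, it is a $(2+\varepsilon)$-approximate maximum matching.

Part (b) is the matching theorem of [7], whose case $\delta\ge1$ follows from $\delta=1/2$. Part (a) strengthens the vertex cover theorem of [7]. It uses no randomness, and the coefficient of $\log(1/\varepsilon)$ drops from $\log n/(\log\log n)^3$ to $\log^\delta n$.

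The main contribution is the simpler proof. The proof in [7] has three substantial parts:

1. a generalization of Miller–Peng–Xu clustering [14] to heavy-tailed shifts, analysed through an exponential moment;
2. a matching algorithm whose analysis tracks caps that clusters update at different speeds;
3. a separate two-phase vertex cover algorithm that reserves weight for unanswered requests.

Here, ordinary balls replace the clusters, and a telescoping product replaces the decomposition theorem. Different radii have separate budgets, so they cannot interfere with each other. One deterministic lemma then serves both problems. The proof uses no outside results.

### Credit for ideas

From [7] I take the idea that vertices give capacities to nearby centres, that the centres pack greedily, and that exhausted capacities grow multiplicatively, with all radii running in parallel at their own speeds. The normalized update is the multiplicative weights method [1]. Combining solutions computed in overlapping balls appears in [8], and comparing consecutive ball sizes goes back to ball growing [2]. Section 3 uses the standard primal-dual argument for vertex cover [5, 11]. Section 4 uses random marking in the style of [9, 13].

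## 2. The procedure and the lemma

Given *capacities* $b:V\to\mathbb R_{\ge0}$, a *$b$-packing* is a function $y:E\to\mathbb R_{\ge0}$ whose *load* $y(v):=\sum_{e\ni v}y(e)$ is at most $b(v)$ at every vertex. A *greedy* packing starts from zero and goes through the edges in a fixed order, raising each value as far as the capacities allow. In a greedy packing, every edge has an endpoint whose load equals its capacity.

Let $B_r(v)$ be the set of vertices at distance at most $r$ from $v$ in $G$. Note that $c\in B_r(v)$ if and only if $v\in B_r(c)$. Put
$$k=\lceil\log^{\delta/3}n\rceil\ge2,\qquad m=\sum_{r=1}^k\lceil k/r\rceil\ \ge\ k\log k .$$

For each radius $r\in\{1,\dots,k\}$, each vertex $v$ keeps a probability distribution $p_{v,r}$ on $B_r(v)$. It is initially uniform and is never reset.

> **An $r$-step with capacities $b$.**
>
> 1. *Offer.* Every vertex $v$ offers the amount $p_{v,r}(c)\,b(v)/m$ to each $c\in B_r(v)$.
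> 2. *Pack.* Every vertex $c$ computes a greedy packing of the induced graph $G[B_r(c)]$, using the offers it received as capacities. It reports this packing to the vertices of $B_r(c)$.
> 3. *Reweight.* Every vertex $v$ multiplies $p_{v,r}(c)$ by $k$ for each $c$ that used up $v$'s whole offer. It then rescales $p_{v,r}$ to have sum $1$.
>
> **A phase with capacities $b$.** For all $r=1,\dots,k$ in parallel, run $\lceil k/r\rceil$ consecutive $r$-steps. Output the sum $y$ of all packings computed in the phase, each extended by zero to $E$.

A phase consists of $m$ steps, and in each of them the offers of $v$ sum to $b(v)/m$. Hence $y$ is a $b$-packing. Both endpoints of an edge $e$ learn $y(e)$.

After one initial round in which the vertices learn their neighbours' identifiers, an $r$-step takes $2r$ rounds: $r$ to send the offers and adjacency lists, and $r$ to return the packings. So a phase takes at most $\max_{r\le k} 2r\lceil k/r\rceil\le4k$ rounds.

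**Lemma.** Let $\Lambda>0$, and run
$$T=\left\lceil\frac{2\log n}{k\log^2k}+\frac{k\Lambda}{\log k}\right\rceil$$
phases, with arbitrary capacities $b_1,\dots,b_T$ and outputs $y_1,\dots,y_T$. If $uv$ is an edge with $b_t(u),b_t(v)>0$ for all $t$, then
$$S:=\sum_{t=1}^T\left(\frac{y_t(u)}{b_t(u)}+\frac{y_t(v)}{b_t(v)}\right)\ \ge\ \Lambda .$$

*Proof.* We measure the overlap of the distributions of $u$ and $v$ by their Bhattacharyya coefficients. Let $I_r=B_r(u)\cap B_r(v)$, and put
$$\Phi_r=\sum_{c\in I_r}\sqrt{p_{u,r}(c)\,p_{v,r}(c)},\qquad \Phi=\prod_{r=1}^k\Phi_r .$$
By Cauchy–Schwarz each $\Phi_r\le 1$, so $\Phi\le1$ at all times.

*The initial value.* Since $u$ and $v$ are adjacent, $I_r$ contains both $B_{r-1}(u)$ and $B_{r-1}(v)$. So initially
$$\Phi=\prod_{r=1}^k\frac{|I_r|}{\sqrt{|B_r(u)|\,|B_r(v)|}}
\ \ge\ \prod_{r=1}^k\sqrt{\frac{|B_{r-1}(u)|\,|B_{r-1}(v)|}{|B_r(u)|\,|B_r(v)|}}
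=\frac1{\sqrt{|B_k(u)|\,|B_k(v)|}}\ \ge\ \frac1n .$$

*The effect of one step.* Consider an $r$-step in phase $t$, and let $x$ be the sum of the packings computed in this step. Let $q$ be the total $p_{v,r}$-mass, before reweighting, of the vertices $c$ that use up $v$'s offer. Their packings alone put load $q\,b_t(v)/m$ on $v$, so $q\le m\,x(v)/b_t(v)$. When $v$ rescales, it therefore divides by
$$Z_v=1+(k-1)q\ \le\ \exp\!\left(km\,\frac{x(v)}{b_t(v)}\right).$$
The same bound holds with $u$ in place of $v$.

For every $c\in I_r$, the edge $uv$ lies in $G[B_r(c)]$. So the greedy packing of $c$ uses up the offer of $u$ or that of $v$. Before rescaling, every term of $\Phi_r$ thus grows by a factor of at least $\sqrt k$. The step leaves the other radii unchanged, and it multiplies $\Phi_r$ by at least
$$\sqrt{\frac{k}{Z_uZ_v}}\ \ge\ \sqrt k\,\exp\!\left(-\frac{km}2\left(\frac{x(u)}{b_t(u)}+\frac{x(v)}{b_t(v)}\right)\right).$$

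*All steps together.* There are $mT$ steps, and the functions $x$ of phase $t$ sum to $y_t$. So at the end
$$1\ \ge\ \Phi\ \ge\ \frac1n\,k^{mT/2}\,e^{-kmS/2}.$$
Taking logarithms and using $m\ge k\log k$ gives
$$S\ \ge\ \frac{T\log k}{k}-\frac{2\log n}{km}\ \ge\ \frac{\log k}{k}\left(T-\frac{2\log n}{k\log^2k}\right)\ \ge\ \Lambda .\qquad\blacksquare$$

The lemma holds for every sequence of capacities, so $b_t$ may depend on anything that happened before phase $t$.

Since $\log k=\Theta(\log\log n)$, the number of rounds used by the $T$ phases is
$$O(kT)=O\!\left(\frac{\log n}{\log^2k}+k^2\Lambda+k\right)=O\!\left(\frac{\log n}{(\log\log n)^2}+\Lambda\log^{2\delta/3}n\right).\tag{1}$$
One factor $\log k$ in the denominator comes from the multiplier $k$. The other comes from the harmonic sum, which fits at least $k\log k$ steps into $4k$ rounds.

Both applications use the inequality
$$\frac{2}{1-\varepsilon/3}\le2+\varepsilon,\tag{2}$$
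which holds because $(2+\varepsilon)(1-\varepsilon/3)=2+\varepsilon(1-\varepsilon)/3$.

## 3. Vertex cover: proof of (a)

**Algorithm.** Let $w\ge0$ be the vertex weights. Take $\Lambda=2\log(3/\varepsilon)$ and run the $T$ phases with the residual weights as capacities:
$$b_1=w,\qquad b_{t+1}(v)=b_t(v)-y_t(v)\ \ge0 .$$
Output $C=\{v: b_{T+1}(v)\le\frac\varepsilon3\,w(v)\}$. The algorithm is deterministic, and (1) gives the claimed number of rounds.

**$C$ is a vertex cover.** Suppose an edge $uv$ has $u,v\notin C$. Then the final capacities of $u$ and $v$ are positive. Capacities never increase, so they were positive throughout and the lemma applies. Using $1-z\le e^{-z}$,
$$\left(\frac\varepsilon3\right)^2<\frac{b_{T+1}(u)}{w(u)}\cdot\frac{b_{T+1}(v)}{w(v)}
=\prod_{t=1}^T\left(1-\frac{y_t(u)}{b_t(u)}\right)\left(1-\frac{y_t(v)}{b_t(v)}\right)\le e^{-\Lambda}=\left(\frac\varepsilon3\right)^2,$$
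a contradiction.

**The weight of $C$.** The sum $Y=\sum_ty_t$ has loads $Y(v)=w(v)-b_{T+1}(v)$. So $Y(v)\le w(v)$ for all $v$, and $Y(v)\ge(1-\varepsilon/3)\,w(v)$ for $v\in C$. For any vertex cover $C^*$,
$$\left(1-\frac\varepsilon3\right)w(C)\ \le\ \sum_{v\in V}Y(v)\ =\ 2\sum_{e\in E}Y(e)\ \le\ 2\sum_{v\in C^*}Y(v)\ \le\ 2\,w(C^*).$$
By (2), $w(C)\le(2+\varepsilon)\,w(C^*)$. $\blacksquare$

## 4. Matching: proof of (b)

**Algorithm.** Take $\Lambda=16(\log^{1-\delta}n+\log3)$ and start with $M=\emptyset$. For $t=1,\dots,T$:

1. Run a phase with $b_t(v)=1$ if $v$ is unmatched and $b_t(v)=0$ otherwise. Matched vertices still take part, and all balls are still taken in $G$.
2. Mark each edge $e$ independently with probability $y_t(e)/4$; its endpoint with the smaller identifier tosses the coin. Add to $M$ every marked edge that shares no endpoint with another edge marked in this iteration.

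Since $y_t$ vanishes on edges at matched vertices, $M$ is always a matching. Item 2 takes $O(1)$ rounds. By (1), the total number of rounds is
$$O\!\left(\frac{\log n}{(\log\log n)^2}+\log^{1-\delta/3}n\right)=O\!\left(\frac{\log n}{(\log\log n)^2}\right).$$

**One iteration.** Condition on the history before iteration $t$, which determines $y_t$. All loads are at most $1$. By a union bound, the probability that some edge adjacent to a given edge $e$ is marked is at most $\frac14+\frac14$. This event is independent of the mark on $e$, so $e$ is added with probability at least $y_t(e)/8$.

At most one edge at a vertex $v$ is added, so $v$ becomes matched with probability at least $y_t(v)/8$. Now fix an edge $uv$. At least one of its endpoints becomes matched in iteration $t$ with probability at least
$$\frac{\max\{y_t(u),y_t(v)\}}8\ \ge\ g_t:=\frac{y_t(u)+y_t(v)}{16}.$$

**All iterations.** Let $A_t$ be the event that $u$ and $v$ are both unmatched after iteration $t$. Put $X_0=1$ and $X_t=\mathbf 1_{A_t}\,e^{g_1+\dots+g_t}$. By the previous bound,
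$$\mathbb E[X_t\mid\text{history before iteration }t]\ \le\ X_{t-1}\,(1-g_t)\,e^{g_t}\ \le\ X_{t-1},$$
so $\mathbb E[X_T]\le1$.

On the event $A_T$, both $u$ and $v$ had capacity $1$ in every phase, and the lemma gives $X_T\ge e^{\Lambda/16}$. Hence
$$\Pr[A_T]\ \le\ e^{-\Lambda/16}=\tfrac13\,e^{-\log^{1-\delta}n}.\tag{3}$$

**The size of $M$.** Fix a maximum matching $M^*$, which we may assume is nonempty. Let $U$ be the number of its edges that have no endpoint matched by $M$. Each of its other edges contains one of the $2|M|$ matched vertices, so $2|M|\ge|M^*|-U$.

By (3) and Markov's inequality,
$$\Pr\!\left[U>\tfrac\varepsilon3|M^*|\right]\ \le\ \frac1\varepsilon\,e^{-\log^{1-\delta}n}.$$
Outside this event, $2|M|\ge(1-\varepsilon/3)|M^*|$, and (2) gives $|M^*|\le(2+\varepsilon)|M|$. $\blacksquare$
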